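\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\def\p{\partial}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\tw{\widetilde\omega}
\def\Ric{{\rm Ric}}

\begin{document}

\title{An Elementary Proof of the Weak Limit Theorem\\ for K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z. Zhang proved that, at a finite time of singularity, the K\"ahler-Ricci flow over a closed K\"ahler manifold converges to a positive current with minimal singularities. We derive the full theorem from one application of Maximum Principle. The resulting inequality has a free parameter, and three choices of it give the monotonicity of the potential, the existence of the limit and the minimality of its singularities. Neither regularization nor compactness of positive currents is used.
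\end{abstract}

\section{Introduction}

Throughout, $(X,\omega_0)$ is a closed connected K\"ahler manifold of complex dimension $n$, and $\tw(t)$ is the solution of the K\"ahler-Ricci flow
\begin{equation}
\label{eq:krf}
\frac{\p\tw(t)}{\p t}=-\Ric\bigl(\tw(t)\bigr)-\tw(t),\qquad \tw(0)=\omega_0,
\end{equation}
on its maximal interval $[0,T)$. Fix a smooth volume form $\Omega$ and put
$$\omega_\infty=-\Ric(\Omega),\qquad \omega_s=\omega_\infty+e^{-s}(\omega_0-\omega_\infty)\quad\text{for } s\in\mathbb R.$$
In the usual scalar formulation \cite{tian-zhang}, one has $\tw(t)=\omega_t+\ddb u$, where the metric potential $u\in C^\infty(X\times[0,T))$ solves
\begin{equation}
\label{eq:skrf}
\frac{\p u}{\p t}=\log\frac{(\omega_t+\ddb u)^n}{\Omega}-u,\qquad u(\cdot,0)=0.
\end{equation}

Tian \cite{tian} obtained weak limits of $\tw(t)$ along sequences $t\to T$ and conjectured that they all coincide. Zhang settled this for finite $T$ with the following result.

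\begin{theorem}[{\cite[Theorem 1.1]{zhang}}]
\label{th:main}
Suppose $T<\infty$. There are a constant $C>0$ and a function $u(T)\in PSH_{\omega_T}(X)$ such that
\begin{itemize}
\item[(a)] $u+Ce^{-t/2}$ decreases to $u(T)+Ce^{-T/2}$ as $t\to T$;
\item[(b)] $\tw(t)\to\Phi:=\omega_T+\ddb u(T)$ in the sense of currents as $t\to T$;
\item[(c)] $u(T)$ has minimal singularities in $PSH_{\omega_T}(X)$.
\end{itemize}
\end{theorem}

The proof in \cite{zhang} first bounds $u$ and $\frac{\p u}{\p t}$ from above, and gets $PSH_{\omega_T}(X)\neq\varnothing$ from Tian's sequential limits. It then approximates a given $\varphi\in PSH_{\omega_T}(X)$ by functions with analytic singularities, using Demailly's regularization theorem, which goes back to \cite{demailly}. Each approximation serves as a barrier for an evolution equation perturbed to absorb the loss of positivity.

Stronger conclusions are known by deeper methods. For $[\omega_T]^n>0$, Collins and Tosatti \cite[Theorem 4.1]{collins-tosatti} also obtain smooth convergence outside a subvariety, starting from a K\"ahler current with analytic singularities. In general, the recent transcendental base-point-free theorem of Hacon and Xie \cite[Theorem 1.4]{hacon-xie} provides a smooth semipositive form in $[\omega_T]$, so that $u$ is in fact bounded; see \cite[Proposition 2.1]{jian-song}. That route goes through the minimal model program for K\"ahler spaces.

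Our purpose is to prove Theorem \ref{th:main} using only the sub-mean value inequality and the stability of plurisubharmonicity under decreasing limits. Everything follows from the estimate
$$u+(1-e^{t-s})\frac{\p u}{\p t}\geqslant\varphi-A\qquad\text{for all }\varphi\in PSH_{\omega_s}(X)\text{ with }\varphi\leqslant0,$$
where $s\geqslant-\log2$ and $A$ is independent of $s$, $t$ and $\varphi$. A slightly negative $s$ gives (a), the choice $s=t$ gives (b), and $s=T$ gives (c).

Both ingredients of this estimate are known. The quantity on the left and its evolution equation, for $s=0$ and $s=T$, come from Tian and Zhang \cite{tian-zhang}, and combinations of these two cases underlie \cite[Subsection 3.1]{zhang}, the closest earlier argument. Testing a plurisubharmonic function by a smooth function touching it from above is the starting point of the viscosity theory of Eyssidieux, Guedj and Zeriahi \cite{egz,egz-flow}; we need only this first observation, and prove it below. The simplification lies in how the two are used. The singular barrier enters Maximum Principle as it is, which removes the regularization. The solution serves as its own barrier, which removes the compactness argument. Finally, the upper bounds become a case of the same estimate.

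\vspace{0.1in}

Section 2 contains the estimate and Section 3 deduces the theorem. Section 4 records that the proof also covers the flows attached to arbitrary nef classes, and Section 5 has two closing comments.

\vspace{0.1in}

\noindent{\bf Notations:} a dot means $\frac{\p}{\p t}$, and $u(t)=u(\cdot,t)$. We write $\langle\omega,\alpha\rangle$ for the trace of a real $(1,1)$-form $\alpha$ with respect to a metric $\omega$. Decreasing means non-increasing.

\section{The Plan and Main Estimate}

The plan is to compare the flow with the positive currents in all the classes $[\omega_s]$ at once. We begin with the terminology.

\begin{definition}
Let $\alpha$ be a smooth closed real $(1,1)$-form. Then $PSH_\alpha(X)$ is the set of functions $\varphi:X\to[-\infty,\infty)$, $\varphi\not\equiv-\infty$, such that $\rho+\varphi$ is plurisubharmonic whenever $\alpha=\ddb\rho$ locally with $\rho$ smooth. An element $v$ has \emph{minimal singularities} if for each $\varphi\in PSH_\alpha(X)$ there is a constant $C_\varphi$ with $v\geqslant\varphi-C_\varphi$.
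\end{definition}

We recall the basic facts from \cite[Chapter I, \S\S4--5]{demailly-book}. These functions are upper semi-continuous and integrable. They are the canonical representatives of the $L^1$ functions with $\alpha+\ddb\varphi\geqslant0$ in the sense of currents. A decreasing limit of elements of $PSH_\alpha(X)$ is either identically $-\infty$ or again in $PSH_\alpha(X)$.

\begin{lemma}
\label{lem:touch}
Let $\varphi\in PSH_\alpha(X)$ and $h\in C^\infty(X)$. If $h-\varphi$ attains its minimum at $x_0$, then $\alpha+\ddb h\geqslant0$ at $x_0$.
\end{lemma}

\begin{proof}
The value $\varphi(x_0)$ is finite because $\varphi\not\equiv-\infty$. In coordinates centred at $x_0$, write $\alpha=\ddb\rho$ and set $g=\rho+h$, $\psi=\rho+\varphi$. Then $g-g(0)\geqslant\psi-\psi(0)$. For $\xi\in\mathbb C^n$ and small $r>0$, the sub-mean value inequality for $\psi$ and Taylor's formula for $g$ give
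$$0\leqslant\frac1{2\pi}\int_0^{2\pi}\bigl(g(re^{\sqrt{-1}\theta}\xi)-g(0)\bigr)\,d\theta=r^2\sum_{j,k}g_{j\bar k}(0)\xi_j\bar\xi_k+o(r^2).$$
Divide by $r^2$ and let $r\to0$.
\end{proof}

\begin{prop}
\label{prop:main}
Suppose $T<\infty$ and set $A=nT+\max_X|\dot u(0)|$. For every $s\geqslant-\log2$ and every $\varphi\in PSH_{\omega_s}(X)$ with $\varphi\leqslant0$,
\begin{equation}
\label{ieq:main}
u+(1-e^{t-s})\dot u\geqslant\varphi-A\qquad\text{on }X\times[0,T).
\end{equation}
\end{prop}

\begin{proof}
Let $H=u+(1-e^{t-s})\dot u+nt$. Since $\omega_s=\omega_t+(1-e^{t-s})\frac{\p\omega_t}{\p t}$, we have
$$\omega_s+\ddb H=\tw+(1-e^{t-s})\frac{\p\tw}{\p t}.$$
The $t$-derivative of (\ref{eq:skrf}) is $\ddot u+\dot u=\langle\tw,\frac{\p\tw}{\p t}\rangle$, and so
\begin{equation}
\label{eq:H}
\dot H=n+(1-e^{t-s})(\ddot u+\dot u)=\langle\tw,\omega_s+\ddb H\rangle.
\end{equation}

Fix $\varepsilon>0$ and $0<T'<T$. The function $H-\varphi+\varepsilon t$ is lower semi-continuous and not identically $+\infty$, so it attains a finite minimum over $X\times[0,T']$ at some $(x_0,t_0)$. By Lemma \ref{lem:touch} with $h=H(\cdot,t_0)$, the right hand side of (\ref{eq:H}) is non-negative at this point. If $t_0>0$, minimality in $t$ gives $\dot H(x_0,t_0)\leqslant-\varepsilon$, a contradiction. Hence $t_0=0$. As $\varphi\leqslant0$ and $|1-e^{-s}|\leqslant1$, it follows that on $X\times[0,T']$,
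$$H-\varphi+\varepsilon t\geqslant(1-e^{-s})\dot u(x_0,0)-\varphi(x_0)\geqslant-\max_X|\dot u(0)|.$$
Now let $\varepsilon\to0$ and $T'\to T$, and use $nt\leqslant nT$.
\end{proof}

\section{The Proof of Theorem \ref{th:main}}

\subsection{Monotonicity: the case $s<0$}

Since $\omega_0>0$, we can fix $\delta\in(0,\log2]$ with $\omega_{-\delta}>0$. For $s=-\delta$ and $\varphi=0$, (\ref{ieq:main}) reads
$$(e^{t+\delta}-1)\dot u\leqslant u+A.$$
This says exactly that $\frac{u+A}{e^\delta-e^{-t}}$ is decreasing in $t$. Its initial value is $B:=\frac{A}{e^\delta-1}>0$, and therefore
\begin{equation}
\label{ieq:udot}
\dot u\leqslant e^{-t}\,\frac{u+A}{e^\delta-e^{-t}}\leqslant Be^{-t}\leqslant Be^{-t/2}.
\end{equation}
With $C=2B$, the function $w(t)=u(t)+Ce^{-t/2}$ is thus decreasing in $t$. So the pointwise limit $u(T):=\lim_{t\to T}u(t)$ exists in $[-\infty,\infty)$, and (a) holds.

\subsection{Existence of the weak limit: the case $s=t$}

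Fix $s\in[0,T)$. Since $\tw(s)>0$, we may take $\varphi=u(s)-\max_Xu(s)$ in (\ref{ieq:main}). At time $t=s$ the term with $\dot u$ vanishes and $u(s)$ cancels, leaving
$$\max_Xu(s)\geqslant-A.$$
The compact sets $\{w(s)\geqslant-A\}\subset X$ are therefore non-empty. They shrink as $s$ increases, so they have a common point. Hence $u(T)\not\equiv-\infty$.

Given $\varepsilon>0$, we have $\omega_t\leqslant\omega_T+\varepsilon\omega_0$ for $t$ close to $T$. For such $t$ the functions $w(t)$ belong to $PSH_{\omega_T+\varepsilon\omega_0}(X)$, and so does their decreasing limit. Letting $\varepsilon\to0$ in the sub-mean value inequality gives $u(T)\in PSH_{\omega_T}(X)$. In particular $u(T)$ is integrable, and $u(t)\to u(T)$ in $L^1(X)$ by monotone convergence for $w(t)$. Thus $\tw(t)=\omega_t+\ddb u(t)\to\Phi$ as currents, which is (b).

\subsection{Minimal singularities: the case $s=T$}

Let $\varphi\in PSH_{\omega_T}(X)$. Apply (\ref{ieq:main}) with $s=T$ to $\varphi-\sup_X\varphi$. Since $1-e^{t-T}>0$ and $\dot u\leqslant B$, we get
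$$u(t)+(1-e^{t-T})B\geqslant\varphi-\sup_X\varphi-A.$$
Letting $t\to T$ yields
\begin{equation}
\label{ieq:minimal}
u(T)\geqslant\varphi-\sup_X\varphi-A.
\end{equation}
This is (c), and Theorem \ref{th:main} is proved. \qed

\section{Applications to More General Flows}

In \cite[Section 4]{zhang}, any class on the boundary of the K\"ahler cone is realized as $[\omega_T]$ by replacing $-\Ric(\Omega)$ with another closed form. Such a class need not contain a positive current with bounded potential, so base-point-freeness is not available. Zhang's result for these flows needs no further argument here.

\begin{prop}
Let $\omega_\infty$ be any smooth closed real $(1,1)$-form and let $0<T<\infty$. If $u$ is a smooth solution of (\ref{eq:skrf}) on $X\times[0,T)$ with $\tw(t)=\omega_t+\ddb u>0$, then all the conclusions of Theorem \ref{th:main} hold.
\end{prop}

\begin{proof}
Sections 2 and 3 use neither the relation $\omega_\infty=-\Ric(\Omega)$ nor the maximality of $T$.
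\end{proof}

\section{Further Remarks}

The argument also determines $u$ up to an explicit bounded error at every time. Consider the envelope $V_t=\sup\{\varphi\in PSH_{\omega_t}(X)\,|\,\varphi\leqslant0\}$. Then
$$V_t-A\leqslant u(t)\leqslant V_t+B\qquad\text{for all }t\in[0,T].$$
The lower bound is (\ref{ieq:main}) with $s=t$, or (\ref{ieq:minimal}) when $t=T$. For the upper bound, integrating (\ref{ieq:udot}) gives $u\leqslant B$, so $u(t)-B$ is one of the functions defining $V_t$.

\vspace{0.1in}

The assumption $T<\infty$ enters the main estimate only through $nt\leqslant nT$, and this linear loss does occur. For a flat torus with $\Omega=\omega_0^n$, one has $T=\infty$ and $u=-n(t-1+e^{-t})\to-\infty$. We refer to \cite[Proposition 1.2 and Subsection 3.2]{zhang} for the infinite time case, which is not treated here.

\end{document}
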